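\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\poly}{\operatorname{poly}}

\title{When Can a Tree Cover Be Made Spanning?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tree cover} of a weighted graph is a family of dominating trees in which every distance is approximated by some tree. It is \emph{spanning} if the trees are subgraphs, which is what routing and path reporting need. Small spanning covers are known only for particular classes, such as doubling and minor-free graphs, through arguments specific to each class. We give a conversion that works in every graph, and we prove limits on all such conversions.
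\begin{enumerate}
\item If an $n$-vertex graph has a cover by $k$ trees with stretch $1+\delta$ and no Steiner vertices, then for $4\delta\le\eps<1$ it has a spanning cover with stretch $1+\eps$ and $k^2n^{O(\delta/\eps)}\poly(\eps^{-1}\log n)$ trees. A hub labeling suffices in place of the cover. Hence a graph class has spanning $(1+\eps)$-tree covers of size $\poly(\eps^{-1}\log n)$ if and only if it has $(1+\eps)$-stretch hub labelings of such size.
\item For all constants $\eps$ and $t$, there are graphs that are covered with stretch $1+\eps$ by two trees, using Steiner vertices, but need $n^{\Omega(1)}$ spanning trees for stretch $t$. The same bound holds for graphs approximated with stretch $6$ by one tree without Steiner vertices.
\item There are graphs with a constant-size $(1+\eps)$-tree cover without Steiner vertices that need $\Omega(\log\log n/\log\log\log n)$ spanning trees for any fixed stretch.
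\end{enumerate}
\end{abstract}

\section{Introduction}

\paragraph{Tree covers.}
Let $G=(V,E)$ be a connected $n$-vertex graph with positive edge lengths and shortest-path metric $d$. A weighted tree $T$ with $V\subseteq V(T)$ is \emph{dominating} if $d_T\ge d$ on $V$. A \emph{$t$-tree cover} is a family of dominating trees such that each pair $u,v$ has $d_T(u,v)\le t\cdot d(u,v)$ in some member. Its \emph{size} is the number of trees and $t$ is its \emph{stretch}. The cover is \emph{Steiner-free} if every tree has vertex set exactly $V$. Its edges need not be edges of $G$.

Such covers are now well understood. Constant size and stretch $1+\eps$ are possible in low-dimensional Euclidean space~\cite{ADM}, doubling metrics~\cite{BFN}, and planar and minor-free graphs~\cite{CCL23,CCL24}. Three trees give constant stretch in every minor-free class~\cite{LPTT}. In general metrics, the best stretch with $k$ trees is $n^{\Theta(1/k^2)}$, up to a logarithmic factor~\cite{PPT}.

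\paragraph{Spanning tree covers.}
A cover is \emph{spanning} if each of its trees is a spanning tree of $G$. One cannot get a spanning cover by expanding the edges of a tree into shortest paths, because those paths cross and close cycles. Spanning covers have therefore been built from scratch for each class.

Chang, Conroy, Le, Solomon and Than~\cite{CCLST} obtained constant size and stretch $1+\eps$ in doubling graphs. From this they derived light tree covers, optimal routing schemes and optimal path-reporting oracles. For minor-free graphs, path separators give $O(\log n)$ trees with stretch $3$~\cite{GKR} and $O(\eps^{-1}\log^2n)$ trees with stretch $1+\eps$~\cite{ES25}. General graphs have spanning covers with stretch $2t+\eps$ and size $\tilde O(n^{1/t})$~\cite{ES26}.

The closest general result is due to Elkin and Shabat~\cite{ES26}. They tie spanning tree covers to layered covers by clusters of bounded strong diameter, and non-spanning tree covers to layered covers by clusters of bounded weak diameter. This does not provide a way to pass from the second kind to the first.

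\begin{question}\label{q}
If the metric of a graph has a small tree cover, must the graph have a small spanning tree cover?
\end{question}

\subsection{Main contribution}

We show that the answer is yes for accurate Steiner-free covers, in every graph. The conversion needs less than a tree cover. A \emph{hub labeling}~\cite{CHKZ} of size $k$ and stretch $1+\delta$ assigns to each vertex $v$ a set $H(v)\subseteq V$ of at most $k$ \emph{hubs}. For all $u,v\in V$, possibly equal, there must be a hub $w\in H(u)\cap H(v)$ with
\[
d(u,w)+d(w,v)\le(1+\delta)\,d(u,v).
\]

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $0\le\delta\le\eps/4$. If $G$ has a hub labeling of size $k$ and stretch $1+\delta$, then $G$ has a spanning $(1+\eps)$-tree cover of size
\[
O\big(k^2\, n^{8\delta/\eps}\,\eps^{-1}\log^5(n/\eps)\big).
\]
\end{theorem}

The hypothesis concerns only the metric of $G$. It says nothing about the subgraphs or minors of $G$, or about how shortest paths intersect. For $\delta=O(\eps/\log n)$ the factor $n^{8\delta/\eps}$ is a constant.

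\begin{corollary}\label{cor:convert}
For $\eps$ and $\delta$ as above, if $G$ has a Steiner-free $(1+\delta)$-tree cover of size $k$, then it has a spanning $(1+\eps)$-tree cover of size $O(k^2n^{8\delta/\eps}\eps^{-1}\log^7(n/\eps))$.
\end{corollary}

\begin{proof}
Take a centroid decomposition of each tree. Let $H(v)$ consist of the centroids of all components that contain $v$, so $|H(v)|\le k(1+\log_2n)$. In each tree $T$, some common centroid $w$ of $u$ and $v$ lies on the path between them. Thus $d(u,w)+d(w,v)\le d_T(u,v)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\paragraph{A characterization.}
Call a size \emph{small} if it is bounded by a fixed polynomial in $\eps^{-1}\log n$.

\begin{corollary}\label{cor:equiv}
For any class of weighted graphs, the following are equivalent, each being required for all $\eps\in(0,1)$:
\begin{enumerate}
\item its graphs have small hub labelings of stretch $1+\eps$;
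\item its graphs have small Steiner-free $(1+\eps)$-tree covers;
\item its graphs have small spanning $(1+\eps)$-tree covers.
\end{enumerate}
\end{corollary}

\begin{proof}
Spanning covers are Steiner-free, and the preceding proof shows that (2) implies (1). For (1) to (3), apply Theorem~\ref{thm:main} with $\delta=\eps/(4\log_2n)$.
\end{proof}

\paragraph{Routing and path-reporting oracles.}
A spanning cover of size $K$ gives a path-reporting oracle with space $O(Kn)$ and query time $O(K)$, as in~\cite{CCLST}. It also gives a fixed-port labeled routing scheme with tables and labels of $O(K\log n)$ words: the source selects a tree using centroid distance labels and routes in it by~\cite{TZ}. So every class in Corollary~\ref{cor:equiv} has $(1+\eps)$-stretch routing with small tables and path-reporting oracles of near-linear size.

For example, graphs of highway dimension $h$ and aspect ratio $\Phi$ in the sense of~\cite{ADFGW} have exact hub labelings of size $\tilde O(h\log\Phi)$. They therefore have spanning $(1+\eps)$-tree covers of size $\poly(h,\log\Phi,\log n,1/\eps)$. The spanning covers of~\cite{ES26}, for a more general notion of highway dimension, do not reach stretch $1+\eps$.

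\paragraph{Limits of conversion.}
Steiner vertices trivially obstruct stretch below $2$: a clique is represented exactly by a star with a Steiner center. The next theorem shows that the answer to Question~\ref{q} can be negative at every constant stretch, by a polynomial factor.

\begin{theorem}\label{thm:poly}
Fix $t\ge1$ and $\eps\in(0,1)$. There is a constant $c>0$ and an infinite family of graphs, each having a $(1+\eps)$-tree cover of size two, in which every spanning $t$-tree cover has $\Omega(n^c)$ trees. The same lower bound holds for an infinite family of unweighted graphs, each having a Steiner-free $6$-tree cover of size one.
\end{theorem}

Finally, even accurate Steiner-free covers cannot be converted with constant overhead. The constant size obtained in~\cite{CCLST} thus cannot follow merely from the existence of such covers.

\begin{theorem}\label{thm:loglog}
Fix $t\ge1$ and $\eps\in(0,1)$. There is an infinite family of graphs, each having a Steiner-free $(1+\eps)$-tree cover of size $O(\eps^{-1}\log(2/\eps))$, in which every spanning $t$-tree cover has $\Omega_{t,\eps}(\log\log n/\log\log\log n)$ trees.
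\end{theorem}

The closest lower bounds we know concern additive error. For instance, no constant number of spanning trees achieves additive error $3$ in chordal graphs~\cite{CDKX}.

\paragraph{What remains open.}
On doubling and minor-free graphs the specialized constructions use fewer trees than Theorem~\ref{thm:main}. In particular, we do not obtain spanning covers of constant size for minor-free graphs. We also do not know whether the square in $k^2$ or the factor $n^{O(\delta/\eps)}$ is necessary.

\subsection{Organization}
Section~\ref{sec:overview} outlines the ideas. Theorems~\ref{thm:main}, \ref{thm:poly} and~\ref{thm:loglog} are proved in Sections~\ref{sec:alg}, \ref{sec:poly} and~\ref{sec:loglog}, respectively.

\section{Making a Cover Spanning: An Overview}\label{sec:overview}

\paragraph{Hubs known along the whole path.}
In a hub labeling, $u$ and $v$ know their common hub $c$, but the vertices on the paths to $c$ need not. A single vertex $y$ can then lie on paths to very many hubs, and a forest cannot direct $y$ toward all of them.

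We rank the vertices by a PageRank-type score~\cite{BP} in which every vertex endorses its hubs. Consider the common hub $w$ of $y$ and $c$. If $c$ has rank comparable to $w$ or higher, then $c$ is one of few such endorsers of $w$, and $y$ can afford to store it. Otherwise we reroute the pair through $w$. This costs a factor $1+\delta$ in length and multiplies the rank of the center, so it can happen only a few times. The outcome is related to hierarchical hub labelings~\cite{ADGW}, in which hubs respect a vertex order.

\paragraph{From lists to forests.}
Once every vertex on the path knows the center, we cut the metric into small clusters so that the path meets few of them. Each cluster follows the first center on its list in a random order, as in~\cite{CKR}. With good probability all clusters on the path follow the same center. The clusters need only have small weak diameter, since the tree uses the path itself to reach the center.

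\paragraph{The lower bounds.}
For Theorem~\ref{thm:poly}, we take a subgraph of the product of a tree and a clique. The clique edges needed at a tree node are available only at its parent, where the siblings compete for them in a pattern of high girth.

For Theorem~\ref{thm:loglog}, we nest doubled graphs, in the spirit of the diamond graphs of~\cite{GNRS}. Serving a pair at one scale forces a tree to make a detour, and these detours add up over the scales until no tree is useful.

\section{Spanning Tree Cover Algorithm}\label{sec:alg}

Fix a hub labeling $H$ of size $k$ and stretch $1+\delta$. Note that $v\in H(v)$ for every $v$.

\subsection{Path-closed lists}

\begin{lemma}\label{lem:lists}
Let $m\ge1$ be an integer and $g=(2n)^{1/m}$. There are lists $L(y)\subseteq V$, each of size at most $2k^2g$, with the following property. For all $u,v\in V$ and $\rho\ge0$ there is a \emph{center} $c$ such that:
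\begin{enumerate}
\item $d(u,c)+d(c,v)\le(1+\delta)^m\,(d(u,v)+2m\rho)$;
\item $c\in L(y)$ for every vertex $y$ within distance $\rho$ of a vertex on a shortest $u$--$c$ path or a shortest $c$--$v$ path.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a matrix $M$ by $M_{wc}=1/(2k)$ if $w\in H(c)$, and $M_{wc}=0$ otherwise. Its column sums are at most $1/2$. So the \emph{rank} vector $\pi=\sum_{i\ge0}M^i\mathbf 1$ is well defined, and
\begin{equation}\label{eq:rank}
1\le\pi(w)\le2n,\qquad \pi(w)=1+\frac1{2k}\sum_{c\,:\,w\in H(c)}\pi(c).
\end{equation}
Call $c$ \emph{heavy for $w$} if $w\in H(c)$ and $g\,\pi(c)\ge\pi(w)$. By~\eqref{eq:rank}, fewer than $2kg$ vertices are heavy for any $w$. Let $L(y)$ be the set of vertices that are heavy for some $w\in H(y)$. Then $|L(y)|\le2k^2g$.

Given $u$, $v$ and $\rho$, start with $c=u$. Suppose that item~2 fails for some $y$; by symmetry, let $y$ be near a shortest $u$--$c$ path. Then $d(u,y)+d(y,c)\le d(u,c)+2\rho$. Let $w\in H(y)\cap H(c)$ be the hub for the pair $y,c$. We have
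\begin{align*}
d(u,w)+d(w,v)&\le d(u,y)+d(y,w)+d(w,c)+d(c,v)\\
&\le(1+\delta)\big(d(u,c)+d(c,v)+2\rho\big).
\end{align*}
Since $c\notin L(y)$, the vertex $c$ is not heavy for $w$, and so $\pi(w)>g\,\pi(c)$. Replace $c$ by $w$ and repeat.

After $m$ replacements the rank would exceed $g^m=2n$. So the process stops earlier, at a center satisfying item~2. Item~1 follows by iterating the displayed inequality.
\end{proof}

\subsection{A single scale}

We use the sparse partitions of Jia, Lin, Noubir, Rajaraman and Sundaram, which derive from the covers of Awerbuch and Peleg.

\begin{lemma}[\cite{JLNRS,AP}]\label{lem:sparse}
There is an absolute constant $c_0\ge1$ such that the following holds for $n\ge2$ and $\Delta>0$. Every metric on at most $n$ points has a partition into sets of diameter at most $\Delta$ in which each ball of radius $\Delta/(c_0\log_2n)$ meets at most $c_0\log_2n$ sets.
\end{lemma}

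Let $m=\min\{\lceil\log_2 2n\rceil,\lfloor\eps/(4\delta)\rfloor\}$, where the second term is infinite if $\delta=0$. Then $(1+\delta)^m\le1+\eps/2$ and $g\le4n^{8\delta/\eps}$. Fix the lists of Lemma~\ref{lem:lists}. For a scale $r>0$, set
\[
\rho=\frac{\eps r}{32m},\qquad R=\frac{\rho}{2c_0\log_2n}.
\]
Let $B$ be the least power of two with $B\ge8nr/R$. It does not depend on $r$, and $\log B=O(\log(n/\eps))$.

The \emph{pieces} at scale $r$ are the connected components formed by the edges of length at most $2r/B$. A simple path of such edges has length at most $\sigma:=2nr/B\le R/4$. An \emph{assignment} is a family of pairwise disjoint sets $U_c$, indexed by $c\in V$, each of which is a union of pieces.

\begin{lemma}\label{lem:scale}
There is a number $q=O(k^2g\,\eps^{-1}\log^4n)$ such that every scale $r$ has $q$ assignments with the following property. Whenever $r/2<d(u,v)\le r$, one of the assignments has a set $U_c$ that contains a shortest $u$--$c$ path and a shortest $c$--$v$ path, of total length at most $(1+3\eps/4)\,d(u,v)$.
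\end{lemma}

\begin{proof}
Pick one \emph{leader} in each piece, and apply Lemma~\ref{lem:sparse} to the leaders with $\Delta=\rho/2$. Replace each leader by its piece. This partitions $V$ into \emph{clusters} of diameter at most $\rho/2+2\sigma\le\rho$.

The vertices of a walk of length at most $2r$ split into at most $4r/R+1$ groups of diameter at most $R/2$. The leaders of one group lie in a ball of radius $R/2+2\sigma\le R$ around any one of them. So the walk meets at most
\[
N=(4r/R+1)\,c_0\log_2n=O(\eps^{-1}\log^3n)
\]
clusters.

Fix a vertex $y_A$ in each cluster $A$. Choose a uniformly random order of $V$. Give each cluster $A$ to the first vertex of $L(y_A)$ in this order, if the list is nonempty. Let $U_c$ be the union of the clusters given to $c$.

Consider a pair with $r/2<d(u,v)\le r$, and let $c$ be its center from Lemma~\ref{lem:lists}. Fix shortest $u$--$c$ and $c$--$v$ paths. Since $2m\rho\le\eps\,d(u,v)/8$, their total length is at most
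\[
(1+\eps/2)(1+\eps/8)\,d(u,v)\le(1+3\eps/4)\,d(u,v)\le2r.
\]
They therefore meet at most $N$ clusters. For each such cluster $A$, the vertex $y_A$ is within distance $\rho$ of the paths, so $c\in L(y_A)$.

The union of these lists has at most $2k^2gN$ elements. With probability at least $1/(2k^2gN)$, the vertex $c$ comes first in this union, and then both paths lie in $U_c$. Among $q=\lceil6k^2gN\ln n\rceil$ independent orders, the pair fails in all with probability at most $n^{-3}$. A union bound over the pairs finishes the proof.
\end{proof}

\subsection{Combining the scales: Proof of Theorem~\ref{thm:main}}

We combine distant scales by contracting short edges. This is the usual way of removing the aspect ratio; see, for example,~\cite{ES26}.

For each $a\in\{0,\dots,\log_2B-1\}$ and $j\in\{1,\dots,q\}$ we build one tree $T$. We process the scales $r=2^aB^i$, $i\in\mathbb Z$, in increasing order. We begin with the empty forest, at a scale far below the shortest edge length. Before scale $r$ is processed, $T$ consists of a spanning tree of each piece, made of edges of length at most $2r/B$.

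Let $\{U_c\}$ be the $j$-th assignment at scale $r$. We do the following.
\begin{enumerate}
\item For each $c$ with $c\in U_c$, take the edges of $G[U_c]$ of length at most $2r$ and contract the pieces. Add to $T$ a shortest-path tree of the component of $c$, rooted at the piece of $c$.
\item Add further edges of length at most $2r$ to $T$ until it is a maximal forest among such edges.
\end{enumerate}
The sets $U_c$ are disjoint unions of pieces, so Step~1 creates no cycle. Step~2 restores the invariant for the scale $Br$. Eventually $T$ is a spanning tree of $G$.

Given $u\ne v$, let $r$ be the power of two with $r/2<d(u,v)\le r$. Consider the tree that processes, at scale $r$, the assignment given by Lemma~\ref{lem:scale} for this pair. On its path from $c$ to $u$, the edges added in Step~1 have total length at most $d(c,u)$. The edges inside pieces have total length at most $\sigma$. The same holds for $v$, so
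\[
d_T(u,v)\le(1+3\eps/4)\,d(u,v)+2\sigma\le(1+\eps)\,d(u,v).
\]
There are $q\log_2B=O(k^2n^{8\delta/\eps}\eps^{-1}\log^5(n/\eps))$ trees. \qed

\section{A Polynomial Lower Bound}\label{sec:poly}

\subsection{Construction}

Fix $\eta\in(0,1]$ and let $m=\lceil3t/\eta\rceil$. Erd\H{o}s and Sachs~\cite{ES63} showed that for $D\ge4$ and $\gamma\ge3$ there is a $D$-regular graph with girth at least $\gamma$ and at most $D^\gamma$ vertices. Taking disjoint copies of its bipartite double cover, we get a $D$-regular bipartite graph $I(D)$ of girth greater than $2m+2$ whose sides have a common size in $[D^{2m+3},2D^{2m+3}]$. Choose any $D_0\ge4$, and let $D_{i+1}$ be the size of a side of $I(D_i)$.

We define a rooted tree $\TT$ with edges of length $\eta$, in which each node $\nu$ has a set $S(\nu)$ of \emph{lanes}.
\begin{itemize}
\item The root has height $m+1$ and $D_m$ lanes. It has one child, with the same lanes.
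\item For $0\le i<m$, a node $\nu$ of height $i+1$ has $D_{i+1}$ lanes. Identify them with one side of $I(D_i)$, and let the other side be the children of $\nu$. The lanes of a child are its $D_i$ neighbors in $I(D_i)$.
\end{itemize}
The vertices of $G$ are the pairs $(a,\nu)$ with $a\in S(\nu)$. Those with a given $\nu$ form the \emph{layer} of $\nu$. For each node $\mu$ with parent $\nu$, the graph has
\begin{itemize}
\item a \emph{vertical edge} of length $\eta$ between $(a,\mu)$ and $(a,\nu)$, for each $a\in S(\mu)$;
\item a \emph{cross edge} of length $1$ between $(a,\nu)$ and $(b,\nu)$, for all distinct $a,b\in S(\mu)$.
\end{itemize}
Each height has at most $\prod_iD_i\le D_m^2$ vertices. Hence $n\le D_m^3\le D_0^{3(2m+4)^m}$.

\begin{lemma}\label{lem:two}
The graph $G$ has a $(1+2\eta)$-tree cover of size two. If $\eta=1$, it also has a Steiner-free $6$-tree cover of size one.
\end{lemma}

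\begin{proof}
Let $x=(a,\mu)$ and $y=(b,\nu)$. If $a=b$, then $d(x,y)=d_\TT(\mu,\nu)$. If $a\ne b$, then
\[
d_\TT(\mu,\nu)+1\le d(x,y)\le d_\TT(\mu,\nu)+1+2\eta.
\]
The lower bound holds because any path must use a cross edge. For the upper bound, both lanes belong to the lowest common ancestor of $\mu$ and $\nu$. They are joined by a cross edge at the parent of that ancestor, or at the ancestor itself if it is the root.

The first tree is $\TT$ with each $(a,\nu)$ attached to $\nu$ by an edge of length $1/2+\eta$. It is dominating and has stretch at most $1+2\eta$ when $a\ne b$. The second tree consists of all vertical edges and a star in the root layer. It is exact when $a=b$.

Now let $\eta=1$. For each node $\mu$ with parent $\nu$, pick a lane $a_\mu\in S(\mu)$ and join the whole layer of $\mu$ to $(a_\mu,\nu)$. Join the root layer by a star. Give these edges their distances in $G$, which are at most $2$. The ends of any edge of $G$ are at most three edges apart in this tree, so its stretch is at most $6$.
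\end{proof}

\subsection{Analysis: Proof of Theorem~\ref{thm:poly}}

A \emph{test pair} consists of two vertices in the layer of one leaf. Its distance is at most $1+2\eta\le3$.

\begin{lemma}\label{lem:test}
Every spanning tree $T$ of $G$ has stretch at most $t$ on at most a $3/D_0$ fraction of the test pairs.
\end{lemma}

\begin{proof}
Let $F$ be the forest obtained from $T$ by deleting the root layer. Write $G_\mu$ for the union of the layers of $\mu$ and its descendants. Say that a lane $a\in S(\mu)$ is \emph{linked at $\mu$} if $F$ has a path of at most $m$ edges from $(a,\mu)$ to another vertex of the layer of $\mu$, which starts with the vertical edge to the parent layer and has its interior outside $G_\mu$. Let $p_i$ be the fraction of linked pairs $(a,\mu)$ among those of height $i$. Then $p_m=0$.

A path of stretch at most $t$ for a test pair has at most $m$ edges, so it avoids the root layer. Both of its ends are therefore linked. It suffices to prove $p_0\le3/D_0$.

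Let $\mu$ have height $i<m$ and parent $\nu$. Suppose $a$ is linked at $\mu$ by a path ending at $(b,\mu)$. Two consecutive visits of this path to the layer of $\nu$, if it stays in $G_\nu$ between them, are to lanes that share a child of $\nu$. Indeed, the path uses either a cross edge or the subgraph below one child.

\emph{Case 1: the path stays in $G_\nu$.} It then yields a walk from $a$ to $b$ in $I(D_i)$ of length at most $2m$, which visits $a$ only once. If the walk did not begin with the edge $a\mu$, then together with $b\mu$ and $\mu a$ it would contain a cycle of length at most $2m+2$. So it begins with $a\mu$. The interior of the path avoids $G_\mu$, so $F$ contains a cross edge at $\nu$ from $a$ to another lane of $\mu$.

The forest $F$ has fewer than $D_{i+1}$ cross edges at $\nu$, and by the girth each lies within only one child. So Case~1 accounts for at most $2D_{i+1}$ of the $D_iD_{i+1}$ pairs $(a,\mu)$ with $\mu$ a child of $\nu$.

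\emph{Case 2: the path leaves $G_\nu$.} It first leaves from some vertex $(c,\nu)$ and later returns to the layer of $\nu$. So $c$ is linked at $\nu$, and $a$ is at distance at most $2m$ from $c$ in $I(D_i)$. Each $c$ accounts for at most $D_i^{2m}$ lanes $a$.

Every lane of $\nu$ lies in the same number of children. Averaging over $\nu$ gives
\[
p_i\le2/D_i+D_i^{2m}\,p_{i+1}.
\]
Since $D_{i+1}\ge D_i^{2m+3}$, downward induction yields $p_i\le3/D_i$ for all $i$.
\end{proof}

A spanning $t$-tree cover thus has at least $D_0/3\ge n^c/3$ trees, where $c=1/(3(2m+4)^m)$. Let $D_0$ grow, and apply Lemma~\ref{lem:two} with $\eta=\eps/2$ and with $\eta=1$. This proves Theorem~\ref{thm:poly}. \qed

\section{Constant Overhead Is Impossible}\label{sec:loglog}

\subsection{Construction}

We may assume that $t$ is an integer. Let $K=2t$, let $N\ge28/\eps$ be an integer chosen later, and put $P=(K+1)N$ and $\rho_h=P^h$.

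We define graphs $B_h$, each with a \emph{root} and a set of \emph{exits} at depth $\rho_h$. The graph $B_0$ is a unit edge from the root to a single exit. Let $B_h^1=B_h$. Obtain $B_h^{j+1}$ from $B_h^j$ by attaching a new copy of $B_h$, by its root, at every exit; the exits of the new copies are the exits of $B_h^{j+1}$.

To form $B_{h+1}$, take two copies $X$ and $X'$ of $B_h^P$ and identify their roots. Corresponding vertices of $X$ and $X'$ are \emph{twins}. Join each vertex of $X$ at depth $KN\rho_h$ to its twin by a \emph{rung of level $h+1$}, of length $N\rho_h$. The exits of $B_{h+1}$ are those of $X$ and $X'$.

Let $G=B_\ell$, and call the copies of $B_h$ arising in its construction the \emph{blocks of level $h$}. Deleting all rungs leaves a tree with unit edges, which defines depths and ancestors. We record three facts.
\begin{itemize}
\item A level-$h$ block occupies the depths between two consecutive multiples of $\rho_h$, and its own rungs lie strictly between them.
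\item Without the rungs of level above $h$, the level-$h$ blocks are glued in a tree-like way at cut vertices. So a simple path that avoids those rungs and has both ends in a level-$h$ block stays in that block.
\item We have $|V(B_{h+1})|\le2|V(B_h)|^P$, and hence $n\le2^{(P+1)^\ell}$.
\end{itemize}

\subsection{The non-spanning cover}

\begin{lemma}\label{lem:cover}
The graph $G$ has a Steiner-free $(1+\eps)$-tree cover of size $O(\eps^{-1}\log(2/\eps))$.
\end{lemma}

\begin{proof}
Let $\beta=\eps/28$. We first handle one scale $r\ge1$.

Let $h<\ell$ be the largest index with $N\rho_h\le r$, or $h=0$ if there is none. Let $G_r$ be $G$ without the rungs of level above $h+1$. It contains every edge of length at most $r$. Put $s=\rho_h\max\{1,\lfloor\beta r/\rho_h\rfloor\}$. Either $\rho_h\le\beta r$ or $\rho_h=1$, so $\beta r/2\le s\le\beta r+1$. For a multiple $z$ of $s$, let $G_{r,z}$ be the subgraph of $G_r$ induced by the vertices of depth at least $z$.

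Each component of $G_{r,z}$ has at most two vertices of depth $z$. To see this, map each vertex to its ancestor of depth $z$. The ends of an edge have the same image unless the edge is a rung of a block that has $z$ strictly inside its range of depths. As $\rho_h$ divides $z$, that block has level $h+1$, and the images are twins in it. Each vertex has at most one twin at that level.

For a vertex $c$ of depth $z$, let $W(c)$ be the ball of radius $2r$ around $c$ in $G_{r,z}$. Color $c$ by the residue of $z/s$ modulo $\lceil2r/s\rceil+1$, together with a bit that distinguishes the two vertices of a component. There are $O(1/\beta)$ colors, and balls of the same color are disjoint.

Let $Q$ be a shortest $x$--$y$ path of length at most $r$, and let $w$ be a vertex of least depth on $Q$. Let $z$ be the largest multiple of $s$ not exceeding $\max\{0,\operatorname{depth}(w)-\lfloor\beta r\rfloor\}$. Let $c$ be the ancestor of $w$ of depth $z$. Then $d(c,w)\le2\beta r$. Since edge lengths are integers, $W(c)$ contains every vertex within distance $\beta r$ of $Q$.

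We now combine the scales as in~\cite{BFN,CCL23}. Let $J$ be the least power of two with $J\ge8/\beta$. For each color and each $a\in\{0,\dots,\log_2J-1\}$, build a tree by processing the scales $r=2^aJ^i$, $i\ge0$, in increasing order.

Initially each vertex is the leader of its own component. At scale $r$, consider each ball $W(c)$ of the given color that contains a leader. Let $\hat c$ be the leader in $W(c)$ nearest to $c$. Join all other leaders in $W(c)$ to $\hat c$, by edges whose lengths are the distances in $G$, and make $\hat c$ the leader of the merged component. After the scale exceeds the diameter, join the remaining leaders by a star in the same way.

Edges added at scale $r$ have length at most $4r$. So before scale $r$, each vertex is within tree distance $8r/J\le\beta r$ of its leader. Suppose that $r/2<d(x,y)\le r$, and take $w$ and $c$ as above. In the tree for this scale and the color of $c$, the leaders of $x$, $y$ and $w$ lie in $W(c)$. Hence $d(\hat c,c)\le3\beta r$ and $d(\hat c,w)\le5\beta r$. It follows that
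\[
d_T(x,y)\le4\beta r+d(x,\hat c)+d(\hat c,y)\le d(x,y)+14\beta r\le(1+\eps)\,d(x,y).\qedhere
\]
\end{proof}

\subsection{Analysis: Proof of Theorem~\ref{thm:loglog}}

Suppose that $G$ has a spanning $t$-tree cover with $k\ge2$ trees. Set
\[
\gamma=\frac{N}{2P}=\frac1{2(K+1)},\qquad f(x)=2^{-4x/\gamma},\qquad \xi=\gamma f(3t+1).
\]
None of these depends on $N$ or $k$. Choose, in this order:
\begin{itemize}
\item $\Lambda\ge1$ with $kf(\Lambda-1)\le\xi/8$;
\item $\eta\in(0,1/8]$ with $(f(-\eta)-1)k\le\xi/8$;
\item $N\ge\max\{4\Lambda,28/\eps\}$ with $8k^2(K+1)\Lambda^2/(\eta^2N)\le\xi/8$.
\end{itemize}
For fixed $t$ and $\eps$, we can take $N$ polynomial in $k$.

Let $T$ be a tree of the cover, $B$ a level-$h$ block, and $u$ an exit of $B$. Let $\lambda$ be the length of the path from $u$ to the root of $B$ in $T\cap B$, with $\lambda=\infty$ if there is no such path. Define the \emph{cost} $c_T(B,u)=\min\{\Lambda,\lambda/\rho_h\}$, and let $b_T(B)$ be its average over the exits. The \emph{potential} of $B$ is
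\[
\Psi(B)=\sum_Tf(b_T(B))\in(0,k].
\]
Let $\Psi_h$ be the largest potential of a level-$h$ block.

\begin{lemma}\label{lem:drop}
For every $h<\ell$, we have $\Psi_{h+1}\le\Psi_h-\xi/8$.
\end{lemma}

\begin{proof}
Fix a block $B$ of level $h+1$, with sides $X$ and $X'$. Choose a uniformly random exit $u$ of $X$, and let $u'$ be its twin. The way from the root $u_0$ to $u=u_P$ passes through level-$h$ blocks $A_1,\dots,A_P$ and leaves $A_i$ at an exit $u_i$.

For a tree $T$, write $c_i=c_T(A_i,u_i)$ and $b_i=b_T(A_i)$. Primes denote the corresponding objects on the twin side. Define
\[
\bar b=\frac1P\sum_ib_i,\qquad \bar b'=\frac1P\sum_ib_i',\qquad b_*=\frac1P\sum_i\min\{b_i,b_i'\}.
\]

Given $u_1,\dots,u_{i-1}$, the exit $u_i$ is uniform in $A_i$. So the partial sums of $c_i-b_i$ form a martingale with increments of absolute value at most $\Lambda$, and so do those of $c_i'-b_i'$. Let $\mathcal E$ be the event that all partial sums of these $2k$ martingales have absolute value at most $\eta N/2$. By the Kolmogorov--Doob inequality,
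\[
k\Pr[\neg\mathcal E]\le k\cdot2k\cdot\frac{P\Lambda^2}{(\eta N/2)^2}\le\frac\xi8.
\]
On $\mathcal E$, the sum of $c_i-b_i$, or of $c_i'-b_i'$, over any interval of indices is at least $-\eta N$.

Call $u$ \emph{direct} in $T$ if $T\cap B$ joins it to the root without using a rung of level $h+1$.

\begin{claim}\label{clm:cost}
Assume $\mathcal E$. If $u$ is direct, then $c_T(B,u)\ge\bar b-\eta$. Otherwise $c_T(B,u)\ge\min\{\Lambda,b_*+\gamma\}$. The same holds for $u'$, with $\bar b'$ in place of $\bar b$.
\end{claim}

\begin{proof}
We measure lengths in units of $\rho_h$. A direct path crosses each $A_i$ from $u_i$ to $u_{i-1}$. Its length is at least $\sum_ic_i\ge P\bar b-\eta N$, which gives the first bound. If $T\cap B$ has no path from $u$ to the root, the cost is $\Lambda$.

Suppose the path uses $q\ge1$ rungs of level $h+1$. The set $\{u_i,u_i'\}$ separates $\{u_{i+1},u_{i+1}'\}$ from the root in $B$. So the last visits of the path to these sets occur in decreasing order of $i$, and they delimit $P$ segments.

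If segment $i$ contains no rung of level $h+1$, then it crosses $A_i$ or $A_i'$, and its length is at least $c_i$ or $c_i'$, respectively. At most $q$ segments contain such a rung. The others form at most $q+1$ runs of consecutive segments, and each run stays on one side. Since $b_i\le\Lambda\le N/4$ and $\eta\le1/8$, the path has length at least
\[
qN+Pb_*-q\Lambda-(q+1)\eta N\ge Pb_*+N/2.
\]
Dividing by $P$ gives the second bound.
\end{proof}

Define
\[
y_T=\frac{c_T(B,u)+c_T(B,u')}2,\qquad a_T=\frac1{2P}\sum_i\big(f(b_i)+f(b_i')\big).
\]
Then $\mathbb E[y_T]=b_T(B)$, and $\sum_Ta_T\le\Psi_h$ for every choice of $u$. Assume $\mathcal E$. If $u$ and $u'$ are both direct, Claim~\ref{clm:cost} and the convexity of $f$ give
\begin{equation}\label{eq:direct}
f(y_T)\le f(-\eta)\,a_T.
\end{equation}
Otherwise one of the two costs is at least $\min\{\Lambda,b_*+\gamma\}$, and the other is at least $b_*-\eta$. So $y_T\ge\min\{\Lambda-1,\,b_*+\gamma/2\}-\eta$. We have $f(\gamma/2)=1/4$, and $f(b_*)\le2a_T$ by convexity. Therefore
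\begin{equation}\label{eq:indirect}
f(y_T)\le f(-\eta)\big(a_T/2+f(\Lambda-1)\big).
\end{equation}

Now we use the cover. Since $d(u,u')\le3N\rho_h$, some tree $T^*$ joins $u$ and $u'$ by a path of length at most $3tN\rho_h$. This is shorter than any rung of level above $h+1$, so the path stays in $B$. It is also shorter than $2P\rho_h$, so it avoids the root of $B$. Hence $u$ and $u'$ are not both direct in $T^*$, and~\eqref{eq:indirect} applies to $T^*$.

Moreover, the path crosses the last $N$ blocks $A_{KN+1},\dots,A_P$. The costs $c_i$ of $T^*$ in these blocks thus sum to at most $3tN$. On $\mathcal E$, the corresponding $b_i$ average at most $3t+1$. By convexity, $a_{T^*}\ge\gamma f(3t+1)=\xi$.

Summing~\eqref{eq:direct} and~\eqref{eq:indirect} over the trees, on $\mathcal E$ we obtain
\[
0<\sum_Tf(y_T)\le f(-\eta)\big(\Psi_h-\xi/2+kf(\Lambda-1)\big)\le\Psi_h-\xi/4.
\]
Off $\mathcal E$ the sum is at most $k$. Jensen's inequality now gives
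\[
\Psi(B)\le\mathbb E\sum_Tf(y_T)\le\Psi_h-\xi/4+\xi/8.\qedhere
\]
\end{proof}

Since $\Psi_0\le k$ and $\Psi_\ell>0$, Lemma~\ref{lem:drop} forces $\ell<8k/\xi$. So for $\ell=\lceil8k/\xi\rceil$, the graph $B_\ell$ has no spanning $t$-tree cover with $k$ trees. Its size satisfies
\[
\log_2\log_2n\le\ell\log_2(P+1)=O_{t,\eps}(k\log k).
\]
Letting $k$ grow and applying Lemma~\ref{lem:cover} proves Theorem~\ref{thm:loglog}. \qed

\end{document}
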